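\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Xd}{X^{\otimes d}}
\newcommand{\Xinf}{X^{\otimes \infty}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\operatorname{wt}}

\title[Long-range order for isotropic subshifts]{Long-range order for high-dimensional isotropic subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a one-dimensional shift of finite type $X$, we study the measures of maximal entropy of its axial power $\Xd$, the set of $d$-dimensional arrays whose rows in all cardinal directions lie in $X$. Meyerovitch and Pavlov described the isotropic measures of maximal entropy for $d=\infty$, and asked what their description implies for large finite $d$. We prove that if the limiting measures form a simplex with $N<\infty$ extreme points, then for all large $d$ the shift $\Xd$ has at most $N$ ergodic measures of maximal entropy, each a small perturbation of a different extreme point. In particular, uniqueness passes from infinite to finite dimension. The forbidden words may have any length, and no symmetry or mixing assumption is made. We deduce this from a more general theorem on long-range order, which also shows that the $(2,\infty)$ run-length limited shift has exactly $2^{d-1}$ ergodic measures of maximal entropy in high dimensions.

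The core of the proof is a Peierls estimate in which de Finetti's theorem is replaced by conditioning on a sparse random set of sites, with all errors confined to the vicinity of a contour.
\end{abstract}

\maketitle

\section{Introduction}

We begin with an example. Fill a large $d$-dimensional cube with letters of the English alphabet, uniformly at random subject to the rule that ``ADD'' is never spelled along a cardinal direction. What does the array look like? An easy way to obey the rule is to ban the letter D from all sites of one parity, and Meyerovitch and Pavlov \cite{MP} showed that the entropy of this strategy is optimal in the limit $d\to\infty$. This does not tell us whether a random array of any finite dimension follows the strategy, since it could be a patchwork of large domains which choose different parities. Our main result rules this out for large $d$. The corresponding $\zz^d$ subshift has exactly one measure of maximal entropy, and almost every point chooses one parity throughout $\zz^d$, apart from finite clusters of exceptional sites.

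In general, let $X\subset\Sigma^{\zz}$ be a nonempty shift of finite type (SFT). For $d\in\mathbb N\cup\{\infty\}$, its \emph{axial power} $\Xd$ consists of the points of $\Sigma^{\zz^d}$ which read a point of $X$ along every axis-parallel line; here $\zz^\infty=\bigoplus_{\mathbb N}\zz$. A measure is \emph{isotropic} if it is invariant under finite permutations of the cardinal directions. It was proved in \cite{MP} that $h(\Xd)$ tends to the independence entropy of \cite{LMP}, and the isotropic measures of maximal entropy of $\Xinf$ were described there. Section 6.2 of \cite{MP} poses the problem of deducing from this description the number of measures of maximal entropy in large finite dimension. We answer as follows.

\begin{theorem}\label{main}
Let $X$ be a $\zz$ SFT for which the isotropic measures of maximal entropy of $\Xinf$ form a convex set of finite dimension. Let $\nu_1,\dots,\nu_N$ be its extreme points. For all large $d$, the shift $\Xd$ has at most $N$ ergodic measures of maximal entropy, and all of them are isotropic. They can be matched with distinct $\nu_j$ in such a way that, on any fixed finite set of sites, the total variation distance between matched measures tends to $0$ as $d\to\infty$.

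In particular, if $\Xinf$ has a unique isotropic measure of maximal entropy, then $\Xd$ has a unique measure of maximal entropy for all large $d$.
\end{theorem}

The number is exactly $N$ if symmetries of the alphabet permute the $\nu_j$ transitively. In general it can be smaller (Section~\ref{loss}).

Theorem~\ref{main} comes from a structure theorem which also allows infinitely many limiting measures. A \emph{maximizing cycle} is a periodic sequence of nonempty subsets of $\Sigma$ such that every selection of letters gives a point of $X$, and such that the average logarithm of the sizes of the sets is as large as possible. A \emph{ground state} is an array $A=(A_v)_{v\in\zz^d}$ of sets which reads a maximizing cycle along every axis-parallel line. A site $v$ is a \emph{defect} of $x$ with respect to $A$ if $x_v\notin A_v$. We call $X$ \emph{rigid} if it has finitely many maximizing cycles and its ground states can be recognized in balls whose radius does not depend on $d$; see Definition~\ref{rigid}.

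\begin{theorem}\label{order}
Let $X$ be a rigid $\zz$ SFT. There is $\beta>0$ such that, for all large $d$, every ergodic measure of maximal entropy $\mu$ of $\Xd$ has the following properties.
\begin{enumerate}
\item For $\mu$-almost every $x$ there is a unique ground state $A(x)$ with respect to which the defects of $x$ have density at most $\exp(-d^\beta)$. All clusters of these defects are finite.
\item $A(x)$ ranges over one finite shift orbit $\OO(\mu)$, and $\mu$ is the only ergodic measure of maximal entropy with this orbit.
\item For $A\in\OO(\mu)$, the measure $\mu_A=\mu(\,\cdot\mid A(x)=A)$ has exponential decay of correlations.
\end{enumerate}
\end{theorem}

Long-range order in high dimensions was established for the hard-core model by Galvin and Kahn \cite{GK}, and for $3$-colorings by Peled \cite{Pe} and by Galvin, Kahn, Randall and Sorkin \cite{GKRS}. The closest results to ours are those of Peled and Spinka \cite{PS1,PS2}. They classify the periodic equilibrium states of nearest-neighbor systems with a symmetric pair interaction, provided that all dominant patterns are related by symmetries of the alphabet. They allow soft interactions and give explicit bounds on $d$, which we do not. Recently Hadas and Peled \cite{HP} and Keevash \cite{Ke} located the hard-core threshold using reflection positivity. In all of these works the constraint is nearest-neighbor and invariant under reflections, and the order has period at most two. Theorems~\ref{main} and~\ref{order} allow any range and any period, and use no symmetry within or between ground states.

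Here is an outline of the proof. We enclose a configuration in an array of sets which is as close as possible to being a ground state, and call the places where it fails contours. A contour containing $L$ failures should cost entropy of order $L/d$, which is too little to pay for specifying its shape. We therefore specify it only up to an uncertain region somewhat larger than $L/d$. This uses a majority vote on cubes of dimension $O(\log d)$, in the spirit of \cite{FFS}, followed by a covering argument like those of \cite{Sa,GK}. In the uncertain region we prove a mean-field bound by conditioning on a sparse random set of sites. Such conditioning is known as correlation rounding \cite{BRS,JKR}, and a related sparse exposure is used in \cite{HP}. Our point is to make its error proportional to the size of the uncertain region. Lacking symmetries with which to remove a contour, we then prove a bound on partition functions of the kind used in Zahradn\'ik's form of Pirogov--Sinai theory \cite{Za}. Our argument for it is that a minimal counterexample could be used to fill $\zz^d$ with too much entropy. This gives part (1) of Theorem~\ref{order}. Parts (2) and (3) follow by applying (1) to $X\times X$ and exchanging finite pieces of two independent points, much as in \cite{vdB}.

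Section~\ref{defns} contains definitions and preliminary facts. Section~\ref{peierls} proves the Peierls estimate, Section~\ref{orderproof} proves Theorem~\ref{order}, and Section~\ref{limiting} deduces Theorem~\ref{main}. Section~\ref{apps} treats specific models, and Section~\ref{future} lists some open problems.

\section{Definitions and preliminaries}\label{defns}

We write $\LL(Y)$ for the language of a subshift $Y$, $\LL(Y,F)$ for its patterns of shape $F$, and $H$ and $I$ for Shannon entropy and mutual information. We always take $d\ge2$. Distances are $\ell^1$ distances, and $N_t(F)$ is the set of sites within distance $t$ of $F$. A ball of radius $t$ has size
\[
|N_t|\le\min\{(2d+1)^t,(2t+1)^d\}.
\]
The set of edges with exactly one endpoint in $F$ is denoted by $\partial F$.

Besides standard entropy theory, we use the following theorem; see \cite{Ru,BS}.

\begin{theorem*}[\textbf{Lanford--Ruelle}]
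Let $\mu$ be a measure of maximal entropy of a $\zz^d$ SFT, and let $F$ be finite. Given $x_{F^c}$, the conditional law of $x_F$ is almost surely uniform on the patterns which complete $x_{F^c}$ to a point of the SFT.
\end{theorem*}

A set $T$ is \emph{$t$-linked} to $Y$ if each site of $T$ is joined to $Y$ by a chain of sites of $T$ with steps of length at most $t$.

\begin{lemma}\label{linked}
For real $n>0$, at most $\big(e|N_t|(1+|Y|/n)\big)^n$ sets of size at most $n$ are $t$-linked to a given finite set $Y$.
\end{lemma}

\begin{proof}
Explore $T$ from $Y$ in breadth-first order, asking of each site within distance $t$ of $Y$ or of a discovered site whether it lies in $T$. There are at most $q=(|Y|+n)|N_t|$ questions. The positions of the positive answers determine $T$, and $\sum_{j\le n}\binom{\lfloor q\rfloor}{j}\le(eq/n)^n$.
\end{proof}

\subsection{Maximizing cycles and ground states}

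Let $\hat\Sigma$ be the set of nonempty subsets of $\Sigma$. The multi-choice shift $\hat X\subset\hat\Sigma^{\zz}$ consists of the sequences all of whose selections lie in $X$. The \emph{score} of a periodic point $w\in\hat X$ is the average of $\log|w_n|$. The largest score is the independence entropy \cite{LMP}, which we denote by $\eta$. Let $M$ be the set of periodic points of score $\eta$, that is, of maximizing cycles. Selecting letters freely from a ground state shows that
\[
\theta:=h(\Xd)-\eta\ge0 .
\]

Until the end of Section~\ref{orderproof} we assume that $M$ is finite. Fix a common period $p$ of its points, and fix $k\ge2p$ such that $X$ is a $k$-step SFT. Ground states are invariant under $p\zz^d$, so there are finitely many for each $d$. A \emph{cluster} of a set of sites is a component for the relation of being at distance at most $2k$. The positive constants $c$, which may change from line to line, and the constants in $O(\cdot)$ depend only on $X$.

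A \emph{window} is a set $\{v,v+e_i,\dots,v+ke_i\}$. Two distinct sites are \emph{aligned} if they share a window, so each site is aligned with $2kd$ others. A window is \emph{legal} for $x\in\Sigma^{\zz^d}$ if it carries a word of $\LL(X)$. It is \emph{legal} for $C\in\hat\Sigma^{\zz^d}$ if it is legal for every selection from $C$, and \emph{perfect} for $C$ if it carries a word of $\LL(M)$.

Perfect words are $p$-periodic. Since $k\ge2p$, two different perfect words differ in at least two places, and a segment of length at least $k+1$ all of whose windows are perfect carries a word of $\LL(M)$.

A \emph{container} is an array $C\in\hat\Sigma^{\zz^d}$ which coincides outside a finite set with a ground state $A$, its \emph{outer state}. We put
\[
S(C)=\sum_v\log\frac{|C_v|}{|A_v|},
\]
and say that $C$ \emph{contains} $x$ if $x_v\in C_v$ for all $v$.

\begin{lemma}\label{cost}
\begin{enumerate}
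\item There is $c_0>0$ such that a container with $n$ imperfect windows, $n'$ of which are illegal, satisfies $S(C)\le(-c_0n+O(n'))/d$.
\item If $w\in M$ and $a\notin w_0$, then some window through $0$ carries a word outside $\LL(X)$ which has $a$ at $0$ and a letter of $w_j$ at each other site $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the graph whose vertices are the words of length $k$ over $\hat\Sigma$ and whose edges are the legal words $B_0\dots B_k$. Give an edge the weight $\log|B_0|-\eta$, plus $c_0$ if it is imperfect. For small $c_0$, every simple cycle, and hence every cycle, has nonpositive weight. Let $u$ be the largest weight of a path ending at a given vertex. Then
\begin{equation}\label{potential}
\log|B_0|-\eta+c_0\mathbf 1_{\rm imperfect}\le u(B_1\dots B_k)-u(B_0\dots B_{k-1}).
\end{equation}
Equality holds for perfect words, as they lie on cycles of weight zero. For illegal words \eqref{potential} holds with an error $O(1)$. Sum it along a line of $C$ and subtract the corresponding identity for the outer state, so that the terms involving $u$ cancel. Summing over all lines counts each site $d$ times, which gives (1).

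If (2) failed, adding $a$ to $w_j$ for all $j\in2kp\zz$ would give a periodic point of $\hat X$ with score greater than $\eta$.
\end{proof}

\subsection{Rigidity}

\begin{definition}\label{rigid}
$X$ is \textbf{rigid} if $M$ is finite and there are $r_0,r_1$ such that the following hold for every $d\ge2$.
\begin{enumerate}
\item[(R1)] Two ground states which agree on $N_{r_0}(0)$ are equal.
\item[(R2)] If $C\in\hat\Sigma^{\zz^d}$ carries a word of $\LL(M)$ on every axis-parallel segment in $N_{r_1}(0)$, then $C$ agrees with a ground state on $N_{r_0+1}(0)$.
\end{enumerate}
\end{definition}

We now assume that $X$ is rigid, and put $r=\max\{r_1,k\}$. If all windows meeting $N_r(v)$ are perfect for $C$, then $C$ agrees on $N_{r_0+1}(v)$ with a unique ground state, the \emph{label} of $C$ at $v$. By (R1), adjacent labelled sites have the same label.

The SFT $X\times X$ is also rigid, with the same $p$ and $k$. Indeed, a point of its multi-choice shift is contained in the product of its two projections, so its maximizing cycles are exactly the products of two maximizing cycles of $X$. Both (R1) and (R2) then follow by projecting.

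\subsection{Explanations and contours}

From now on $d$ is large in terms of $X$, and
\[
m=\lceil10\log_2d\rceil,\qquad s=(p+1)m,\qquad K=d^{1/(8k+8)},\qquad \epsilon=e^{-m^3}.
\]
Note that $|N_t|\le e^{O(m^2)}$ when $t=O(m)$, and that $K$ exceeds any fixed power of $m$.

To handle free boundary conditions we allow a finite set $\EE$ of \emph{exempt} windows, which is empty unless stated otherwise. A configuration $x$ is \emph{admissible} if all other windows are legal for it. A window is \emph{bad} for $C$ if it is imperfect or exempt. We write $b(C)$ for the number of bad windows and $\Bad(C)$ for their union.

\begin{definition}
A container $C$ \textbf{explains} $x$ if it contains $x$, and no container which contains $x$ and differs from $C$ only on $N_s(\Bad(C))$ has fewer bad windows.
\end{definition}

The \emph{contours} of $C$ are the connected components of $N_{2s}(\Bad(C))$. The \emph{size} of a contour is the number of bad windows in it. Every window meeting $N_s(\Bad(C))$ lies inside a contour. So if $C$ contains $x$, whether it explains $x$ can be checked separately in each contour, from the restrictions of $x$ and $C$ to that contour.

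The \emph{hull} $\overline\gamma$ of a finite contour is its union with the finite components of its complement. Two hulls are nested or disjoint. We say that $\gamma$ \emph{surrounds} the other contours in $\overline\gamma$, and a contour is \emph{maximal} if no contour surrounds it.

The sites of $\Bad(C)$ in a contour are connected by steps of length at most $4s+1$. Also, each site of $\overline\gamma$ lies between two sites of $\gamma$ in direction $e_1$. Thus a contour of size $L$ satisfies
\begin{equation}\label{sizes}
\diam\overline\gamma=\diam\gamma\le m^2L,\qquad|\gamma|\le Le^{O(m^2)},\qquad|\overline\gamma|\le|\gamma|^2 .
\end{equation}

\begin{lemma}\label{hull}
For each finite contour $\gamma$ of $C\in\hat\Sigma^{\zz^d}$ there is a ground state $A^\gamma$ which agrees with $C$ at all sites within distance $s$ of both $\overline\gamma$ and its complement.
\end{lemma}

\begin{proof}
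The outer endpoint of an edge of $\partial\overline\gamma$ is at distance more than $2s$ from $\Bad(C)$. So the ball of radius $s$ around it has a constant label, which we attach to the edge. We show that all these labels agree by a parity argument, as in \cite{Ti}.

Let $\mathcal F$ be the set of edges with a given label. A unit square contains an even number of edges of $\partial\overline\gamma$, all with the same label. Hence every closed walk crosses $\mathcal F$ an even number of times. Since $\overline\gamma$ and its complement are connected, any two edges of $\partial\overline\gamma$ lie on a closed walk using no other edge of $\partial\overline\gamma$. So $\mathcal F$ is empty or all of $\partial\overline\gamma$.
\end{proof}

To \emph{erase} $\gamma$ is to replace $C$ by $A^\gamma$ on $\overline\gamma$. This makes the windows inside $\overline\gamma$ perfect and does not change any other window. Erasing all maximal contours of a container gives a ground state. Therefore a container equals its outer state off the hulls, and $A^\gamma$ is the outer state whenever $\gamma$ is maximal.

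\section{A Peierls estimate}\label{peierls}

Fix a ground state $A$, a site $z$ and an integer $L\ge1$. In this section a \emph{pair} $(x,C)$ consists of an admissible $x$ and an explanation $C$ of $x$ which has outer state $A$ and just one contour, with $b(C)=L$ and $z\in\Bad(C)$.

A \emph{sketch} is a triple $(\Psi,W,\PP)$, where $\Psi$ is a container with outer state $A$, the set $W\supset N_r(\Bad(\Psi))$ is finite, and $\PP\subset\Sigma^W$. Its \emph{weight} is
\[
\wt=e^{S(\Psi)}\,|\PP|\Big/\prod_{v\in W}|\Psi_v| .
\]
This is the number of configurations which lie in $\PP$ on $W$ and in $\Psi$ elsewhere, relative to the number contained in $A$.

\begin{proposition}\label{sketch}
There is a finite family of sketches, each with $|W|\le Le^{O(m^2)}$, of total weight at most
\[
\exp\big(-cL/d-cK+O(d|\EE|)\big),
\]
such that for every pair $(x,C)$ some sketch in the family satisfies
\[
\Bad(C)\subset W\subset N_s(\Bad(C)),\qquad C=\Psi\text{ off }W,\qquad x_W\in\PP .
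\]
\end{proposition}

\subsection{Smoothing a container}

\begin{lemma}\label{smooth}
One can assign to each pair a container $\Psi$ with outer state $A$ so that the following hold, where $D=\{v:C_v\ne\Psi_v\}$.
\begin{enumerate}
\item $|D|\le4mL/d$, $\ b(\Psi)=O(mL)$, and $D\subset N_{pm}(\Bad(C))$.
\item At most $\exp(O(m+L/d^2))$ different containers $\Psi$ occur.
\item If $L\le dK$, then $\Psi=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among $\lfloor d/m\rfloor$ fixed disjoint sets of $m$ directions, choose one, $\mathcal I$, which accounts for at most $2mL/d$ bad windows. Partition $\zz^d$ into the \emph{blocks} $v+p\{0,1\}^{\mathcal I}$, where $v$ ranges over the sites with $v_i\bmod2p\in\{0,\dots,p-1\}$ for all $i\in\mathcal I$. On each block let $\Psi$ be a most frequent value of $C$.

A block is a copy of the cube $\{0,1\}^m$, in which a set of at most half the vertices has at least as many boundary edges as elements. So $|D|$ is at most twice the number of block edges $\{v,v+pe_i\}$ with $C_v\ne C_{v+pe_i}$. For each such edge, the window starting at $v$ in direction $i\in\mathcal I$ is bad. This gives the first and third claims of (1). The second follows from $b(\Psi)\le L+(k+1)d|D|$.

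A \emph{jump} consists of two blocks, containing sites $v$ and $v+pe_i$, on which $\Psi$ has different values. It produces at least $2^{m-1}$ bad windows of $\Psi$, and different jumps produce different windows. So there are $O(mL/d^{10})$ jumps.

Mark one site in each block involved in a jump. Then $\Psi$ is determined by $\mathcal I$, the marks and its values at the marks, since along each progression $v+p\zz e_1$ it starts out equal to $A$ and changes only at jumps. If $L\le dK$ there are no jumps, which proves (3).

Each mark is within distance $O(m)$ of $\Bad(C)$, because $C$ is not constant on the two blocks of a jump. By going around a spanning tree, we can visit all of $\Bad(C)$, starting from $z$, in $O(L)$ steps of length at most $4s+1$. Mark also the site reached after every $d^4$ steps. There are now $O(L/d^4)$ marks, and they are $2d^5$-linked to $\{z\}$. Since $|N_{2d^5}|\le e^{O(dm)}$, Lemma~\ref{linked} gives (2).
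\end{proof}

Each of $\Bad(C)$ and $\Bad(\Psi)$ is contained in the union of the other with $N_k(D)$. Suppose that a set $T$ satisfies
\begin{equation}\label{list}
T\subset N_k(D),\qquad D\subset N_k(T)\cup\Bad(\Psi),\qquad|T|\le n,
\end{equation}
where $n\ge L/(dK)$. Following a chain in $\Bad(C)$ to $z$, we see that $T$ is $O(m)$-linked to $\Bad(\Psi)\cup\{z\}$, a set of size $O(mL)$. By Lemma~\ref{linked}, once $\Psi$ is given there are at most $\exp(O(m^2n))$ possibilities for $T$.

\subsection{Exposed sites}

Call a site \emph{crowded} if it is aligned with more than $d/K^2$ sites of $D$. There are at most $2kK^2|D|$ crowded sites. For $v\in D$, a direction is \emph{clean} if the windows through $v$ in that direction are not bad for $\Psi$, and their sites other than $v$ are neither crowded nor in $D$. We call $v$ \emph{exposed} if it has more than $d/2$ clean directions. Let $D^*$ be the set of exposed sites.

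\begin{lemma}\label{exposed}
If $v\in D^*$, then $x_v\notin\Psi_v$. If $\EE=\varnothing$ and $L\le dK$, then $|D^*|\ge L/(dK)$.
\end{lemma}

\begin{proof}
In a clean direction, each window of $C$ through $v$ differs from a perfect word only at $v$, so it is bad. Replacing $C_v$ by $\Psi_v$ repairs more than $(k+1)d/2$ windows and spoils fewer. As $C$ explains $x$, this forces $x_v\notin\Psi_v$.

In the second statement we have $\Psi=A$ and $|D|\le4mK<d/K^2$. So no site is crowded and $D^*=D$. Every bad window of $C$ meets $D$, whence $L\le(k+1)d|D^*|$.
\end{proof}

For each pair we will make a \emph{record}, which determines $\Psi$ and a set $U$ with
\[
D\subset U\subset N_{pm+2k}(\Bad(C)).
\]
The sketch of a record has $W=N_r(U\cup\Bad(\Psi))$, and $\PP$ is the set of all $x_W$ from pairs with that record. Every requirement of Proposition~\ref{sketch} except the bound on the total weight is then immediate. There are two cases.

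\medskip
\noindent\textbf{Case 1: $|D^*|\ge L/(dK)$.} We record $\Psi$ and $U=D$. By Lemma~\ref{smooth} and \eqref{list} with $T=D$, there are at most $\exp(O(m+m^3L/d))$ records. A record determines $D^*$ and the clean directions.

To each exposed $v$ and clean direction $i$, associate the set of $2k$ sites aligned with $v$ in direction $i$. These sites are not crowded, so each lies in at most $d/K^2$ associated sets. We may therefore choose at least $K^2|D^*|/(4k)$ disjoint associated sets.

Now fix the letters on $D$. All other letters lie in $\Psi$. By Lemmas~\ref{exposed} and~\ref{cost}(2), a fraction at least $|\Sigma|^{-k}$ of the choices on each of the disjoint sets is forbidden. Since $S(\Psi)\le O(mL/d)$ by Lemma~\ref{cost}(1),
\[
\log\wt\le O(mL/d)-cK^2|D^*|\le O(mL/d)-\tfrac c2\big(K^2+KL/d\big).
\]
The total weight in Case 1 is thus at most $\exp(-L/d-K)$.

\medskip
\noindent\textbf{Case 2: $|D^*|<L/(dK)$.} Let $U_0$ be the set of sites lying in at least $d/4$ bad windows of $\Psi$, so that $|U_0|=O(mL/d)$. Let $Y$ consist of $D$ and the crowded sites, so that $|Y|=O(K^2mL/d)$.

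Each $v\in D\setminus(D^*\cup U_0)$ is aligned with at least $d/4$ sites of $Y$. Select each site of $Y$ independently with probability $4(\log d)/d$, and then add every such $v$ which is not aligned with a selected site. Each $v$ is added with probability at most $1/d$. So some outcome is a set $T_0\subset Y$ of size $O(K^2m^2L/d^2)$.

We record $\Psi$, $T_0$ and $D^*$, and let $U$ consist of $U_0$, $D^*$, $T_0$ and the sites aligned with a site of $T_0$. Then
\begin{equation}\label{V}
|U|+b(\Psi)/d=O(V),\qquad\text{where }V=K^2m^2L/d .
\end{equation}
The set $T=T_0\cup D^*$ satisfies \eqref{list} with $n=2L/(dK)$. Hence the number of records is at most
\begin{equation}\label{records}
\exp\big(O(m+m^2L/(dK))\big).
\end{equation}
Finally, the definition of an explanation gives the following property.
\begin{quote}
$(*)$ A container which equals $\Psi$ off $W$, and contains a member of $\PP$ on $W$, has at least $L$ bad windows.
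\end{quote}

\subsection{A localized mean-field bound}

\begin{lemma}\label{meanfield}
Each sketch from Case 2 satisfies $\log\wt\le-c_0L/(2d)+O(|\EE|)$.
\end{lemma}

\begin{proof}
Let $y$ be uniform on $\PP$; recall that $y_v\in\Psi_v$ for $v\notin U$. Let $J$ be a random subset of $W$, independent of $y$, containing each site independently with probability $t$. All entropies and informations below are conditional on $J$. Put
\[
g(t)=\sum_{v\in W}\big(\log|\Psi_v|-H(y_v\mid y_{J\setminus v})\big).
\]
The chain rule in a uniformly random order, and differentiation in $t$, give respectively
\[
\log\wt=S(\Psi)-\int_0^1g(t)\,dt,\qquad g'(t)=\sum_{v\in W}\sum_{u\in W\setminus v}I\big(y_v;y_u\mid y_{J\setminus\{u,v\}}\big).
\]

By \eqref{V}, $S(\Psi)\le O(V)$ and $g(0)\ge-O(V)$. We may assume that $\int_0^1g\le O(V)$, since otherwise $\log\wt\le-V$ and we are done. As $g$ is nondecreasing, it follows that $|g|=O(V)$ on $[0,1/2]$.

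Set $\tau=K^{-4}=d^{-1/(2k+2)}$, and fix $t\in[\tau,2\tau]$ with $g'(t)=O(V/\tau)$. By monotonicity again,
\begin{equation}\label{mf1}
\log\wt\le S(\Psi)-g(t)+O(\tau V).
\end{equation}

Let $q_v$ be the conditional law of $y_v$ given $J$ and $y_{J\setminus v}$. Define a random container by
\[
C'_v=\{a:q_v(a)\ge\tau\}\quad(v\in W),\qquad C'_v=\Psi_v\quad(v\notin W).
\]
We will show that $C'$ has many bad windows but few illegal ones.

Call $v\in W$ \emph{unusual} if $v\in U$ or $C'_v\ne\Psi_v$. For $v\notin U$, the law $q_v$ is supported on $\Psi_v$. So $\log|\Psi_v|-H(q_v)$ is nonnegative, and is at least $c$ if $v$ is unusual. Since $g(t)=O(V)$, the expected number of unusual sites is $O(V)$.

At a usual site $q_v$ is supported on $C'_v$. At an unusual site it gives mass at most $|\Sigma|\tau$ to the complement of $C'_v$, so $H(q_v)\le\log|C'_v|+O(\tau m)$. Hence \eqref{mf1} yields
\begin{equation}\label{mf2}
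\log\wt\le\Ex S(C')+O(\tau mV).
\end{equation}
Moreover, the expected number of sites with $y_v\notin C'_v$ is $O(\tau V)$. Adding $y_v$ to $C'_v$ at these sites gives a container to which $(*)$ applies, so
\begin{equation}\label{mf3}
\Ex\,b(C')\ge L-O(\tau dV).
\end{equation}

We turn to illegal windows. A window not contained in $W$ misses $U\cup\Bad(\Psi)$. It is perfect for $\Psi$, and $C'_v\subset\Psi_v$ on it, so it is legal for $C'$. Now let $\omega\subset W$ be a window which is not exempt. Let $\pi$ be the conditional law of $y_\omega$ given $J$ and $y_{J\setminus\omega}$, with marginals $\pi_v$, and put
\[
\kappa_\omega=\sum_{v\in\omega}I\big(y_v;y_{\omega\setminus v}\mid y_{J\setminus\omega}\big).
\]
Writing $\mathrm{KL}$ for relative entropy, the chain rule gives
\[
\Ex\,\mathrm{KL}\Big(\pi\,\Big\|\prod_{v\in\omega}\pi_v\Big)\le\kappa_\omega,\qquad
\sum_{v\in\omega}\Ex\,\mathrm{KL}(q_v\|\pi_v)\le\kappa_\omega .
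\]

Suppose that $\omega$ is illegal for $C'$, and choose a forbidden word $(a_v)$ with $a_v\in C'_v$. This word has $\pi$-measure zero. If $\pi_v(a_v)\ge\tau/2$ for all $v$, then the first relative entropy is at least $(\tau/2)^{k+1}$. Otherwise one of the others is at least $\tau^2/2$, by Pinsker's inequality. So $\omega$ is illegal with probability $O(\tau^{-k-1}\kappa_\omega)$.

By the chain rule, $\kappa_\omega$ is a sum, over ordered pairs $(v,u)$ of distinct sites of $\omega$, of terms $I(y_v;y_u\mid y_{J\setminus\omega},y_F)$ with $F\subset\omega\setminus\{u,v\}$. The event $J\cap(\omega\setminus\{u,v\})=F$ has probability at least $\tau^{k-1}$ and is independent of $J\setminus\omega$. So the term is at most $\tau^{1-k}I(y_v;y_u\mid y_{J\setminus\{u,v\}})$. Two sites share at most $k$ windows, and therefore
\[
\sum_\omega\kappa_\omega\le k\tau^{1-k}g'(t)=O(\tau^{-k}V).
\]
The expected number of illegal windows is thus at most
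\[
|\EE|+O(\tau^{-2k-1}V)=|\EE|+O(\tau dV).
\]
Together with \eqref{mf2}, \eqref{mf3} and Lemma~\ref{cost}(1), this gives
\[
\log\wt\le-c_0L/d+O(\tau mV)+O(|\EE|).
\]
Since $\tau mV=m^3K^{-2}L/d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sketch}]
By \eqref{records} and Lemma~\ref{meanfield}, the total weight in Case 2 is at most $\exp(-cL/d+O(m)+O(|\EE|))$. By Lemma~\ref{exposed}, this case occurs only if $L/d>K$ or $\EE\ne\varnothing$. In either event the bound has the required form. Case 1 was treated above.
\end{proof}

\section{Proof of Theorem \ref{order}}\label{orderproof}

\subsection{Partition functions}

For a ground state $A$ and a finite set $R$, let $\Omega(A,R)$ be the set of restrictions $x_R$ of those $x\in\Xd$ which have an explanation with outer state $A$ and with all hulls inside $R$. No windows are exempt in this definition. Put
\[
\zeta(A,R)=|\Omega(A,R)|\Big/\prod_{v\in R}|A_v| .
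\]

The letters of such an $x$ off the hulls lie in $A$, and can be changed freely within $A$. So $\zeta(A,R)$ is nondecreasing in $R$. By Lemma~\ref{hull}, the letters in any window not contained in a hull also lie in $A$. Consequently, for disjoint sets $R_j$, any patterns from the sets $\Omega(A,R_j)$ can be concatenated and completed by letters of $A$ to a point of $\Xd$.

Our aim is the inequality
\begin{equation}\label{star}
\log\zeta(A,R)\le\theta|R|+\epsilon|\partial R| .
\end{equation}
We first show how it is used. Put $w(L)=\exp(-c_1L/d-c_1K)$, where $c_1$ is half the constant $c$ in Proposition~\ref{sketch}.

\begin{lemma}\label{peel}
Suppose that \eqref{star} holds for all ground states and all proper subsets of $R$. Fix $j\ge1$, sites $z_1,\dots,z_j$ and integers $L_1,\dots,L_j$. Consider the admissible $x$ which have an explanation $C$, with outer state $A$ and all hulls in $R$, having distinct contours $\gamma_1,\dots,\gamma_j$ such that:
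\begin{itemize}
\item $\gamma_i$ has size $L_i$, and $z_i\in\gamma_i\cap\Bad(C)$;
\item every contour surrounding $\gamma_i$ is among $\gamma_1,\dots,\gamma_{i-1}$;
\item all exempt windows lie in $\gamma_1$.
\end{itemize}
The number of restrictions $x_R$ of such $x$ is at most
\[
\exp\big(\theta|R|+\epsilon|\partial R|+O(d|\EE|)\big)\prod_{v\in R}|A_v|\prod_{i=1}^jw(L_i).
\]
\end{lemma}

\begin{proof}
We use induction on $j$. The contour $\gamma_1$ is maximal, so the hulls of all other contours miss it. Erase those which are maximal among the others, and replace $x$ on their hulls by letters of the new container. This gives a pair in the sense of Section~\ref{peierls}. Let $(\Psi,W,\PP)$ be its sketch. Then $\varnothing\ne W\subset\gamma_1\subset R$, $\ x_W\in\PP$, and $\Psi=A$ off $R$.

The container $\Psi$ has a label at each site off $W$. Let $R_B$ be the set of sites of $R\setminus W$ with label $B$. These are proper subsets of $R$ and no two are adjacent, so
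\[
\sum_B|\partial R_B|\le|\partial R|+2d|W| .
\]

An erased hull $\overline\gamma$ is connected and misses $W$, and $\Psi=A^\gamma$ on it. It contains a ball of radius $2s$, so it lies in $R_{A^\gamma}$. Outside the erased hulls we have $C=\Psi=B$ on $R_B$. It follows that the container equal to $C$ on $R_B$ and to $B$ elsewhere has as its contours exactly the contours of $C$ lying in $R_B$. This container explains any extension of $x_{R_B}$ by letters of $B$, and such an extension lies in $\Xd$. Thus $x_{R_B}\in\Omega(B,R_B)$.

The sketch determines the sets $R_B$, and hence how $z_2,\dots,z_j$ are distributed among them. Apply \eqref{star} to the sets containing none of these sites. Apply the induction hypothesis, with no exempt windows, to the others. Since $\theta\ge0$, the number of $x_R$ with a given sketch is at most
\[
\wt\cdot\exp\big(\theta|R|+\epsilon|\partial R|+2d\epsilon|W|\big)\prod_{v\in R}|A_v|\prod_{i=2}^jw(L_i).
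\]
We have $2d\epsilon|W|\le c_1L_1/d$. Summing over sketches by Proposition~\ref{sketch} finishes the proof.
\end{proof}

\begin{proposition}\label{stable}
Inequality \eqref{star} holds for every ground state $A$ and finite set $R$.
\end{proposition}

\begin{proof}
Take a counterexample $(A,R)$ with $|R|$ minimal. Let $x$ be uniform on $\Omega(A,R)$, and fix an explanation for each of its values.

\emph{Step 1: hulls are rare.} Since \eqref{star} fails for $R$, Lemma~\ref{peel} shows that a maximal contour of size $L$ with a given site of $\Bad(C)$ occurs with probability at most $w(L)$. Let $G_v$ be the maximal hull containing $v$, or $\varnothing$ if there is none.

If $v\in\overline\gamma$, then $\gamma$ contains $v+ne_1$ for some $0\le n\le\diam\gamma$. So if $\gamma$ has size $L$, it contains a site of $\Bad(C)$ from a fixed list of length $Le^{O(m^2)}$. By \eqref{sizes},
\[
\Ex|G_v|\le e^{O(m^2)}\sum_{L\ge1}L^3w(L)\le e^{-cK}.
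\]

Let $\xi_v=(G_v,x_{G_v})$. Given that $|G_v|=n$, it has at most $(2ed|\Sigma|)^n$ possible values. A nonnegative integer variable of mean $a\le1$ has entropy $O(\sqrt a)$. Hence, for some $\delta=e^{-cK}$,
\[
H(\xi_v)\le\delta,\qquad\Pr(G_v\ne\varnothing)\log|\Sigma|\le\delta .
\]

\emph{Step 2: cutting is cheap.} Order $R$, and put
\[
f(v)=H(x_v\mid x_u,\ u<v)-\log|A_v|,
\]
so that $\sum_{v\in R}f(v)=\log\zeta(A,R)$. Given $\xi_v$, the letter $x_v$ is known or lies in $A_v$, so $f(v)\le\delta$. If $G_v=\varnothing$, then every letter of $A_v$ can be substituted for $x_v$. So $H(x_v\mid x_{R\setminus v})\ge\Pr(G_v=\varnothing)\log|A_v|$, and $f(v)\ge-\delta$.

Let $P\subset R$. Reveal $\xi_v$ for each $v\in P$ having a neighbor outside $P$, and let $G$ be the union of the revealed hulls. Every other maximal hull which meets $P$ is contained in $P\setminus G$. So $x_{P\setminus G}\in\Omega(A,P\setminus G)$, and
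\begin{equation}\label{cut}
\sum_{v\in P}f(v)\le H(x_P)-\sum_{v\in P}\log|A_v|\le\log\zeta(A,P)+\delta|\partial P| .
\end{equation}

\emph{Step 3: filling space.} We use the ``dead leaves'' partition of stochastic geometry. Give the vectors $t\in p\zz^d$ independent uniform marks in $[0,1]$. Assign each site to the translate $R+t$ of smallest mark containing it, if there is one. Call an edge \emph{cut} if its endpoints are assigned differently.

For a coset $\alpha$ of $p\zz^d$, let $n_\alpha=|R\cap\alpha|$. Let $f_\alpha$ be the average of $f$ on $R\cap\alpha$, with $f_\alpha=0$ if $n_\alpha=0$. Let $b_{\alpha,i}$ count the edges $\{u,u+e_i\}\in\partial R$ with $u\in\alpha$.

If $u\in\alpha$ is assigned to $R+t$, then $u-t$ is uniform on $R\cap\alpha$. At least $n_\alpha$ translates meet the edge $\{u,u+e_i\}$, and $b_{\alpha,i}$ of them contain just one endpoint. So this edge is cut with probability at most $\rho_{\alpha,i}=\min\{1,b_{\alpha,i}/n_\alpha\}$, which we read as $1$ if $n_\alpha=0$.

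Intersect the partition with a large cube $\Lambda$ whose side is a multiple of $p$, and call the pieces $P_t$. By concatenation,
\[
\log|\LL(\Xd,\Lambda)|\ge\eta|\Lambda|+\sum_t\log\zeta(A,P_t).
\]
Apply \eqref{cut} to each $P_t-t$, take expectations, and let $\Lambda$ grow. We obtain
\begin{equation}\label{leaves}
\theta p^d\ge\sum_\alpha f_\alpha-2\delta\sum_{\alpha,i}\rho_{\alpha,i}.
\end{equation}

Put $\bar n=|R|/p^d$ and $\Delta=\sum_\alpha|n_\alpha-\bar n|$. We have $|n_\alpha-n_{\alpha+e_i}|\le b_{\alpha,i}$, and any translation of $(\zz/p\zz)^d$ is made of fewer than $p$ steps in each direction. Averaging over translations gives $\Delta\le p|\partial R|$. Moreover,
\[
\bar n\sum_\alpha f_\alpha\ge\log\zeta(A,R)-\delta\Delta,\qquad\bar n\rho_{\alpha,i}\le b_{\alpha,i}+|n_\alpha-\bar n| .
\]
Multiplying \eqref{leaves} by $\bar n$ now gives $\theta|R|\ge\log\zeta(A,R)-O(d\delta)|\partial R|$. Since $d\delta$ is much smaller than $\epsilon$, this contradicts the choice of $R$.
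\end{proof}

\subsection{Measures of maximal entropy are ordered}

\begin{lemma}\label{oneA}
Let $\mu$ be an ergodic measure of maximal entropy of $\Xd$. Almost surely, there is at most one ground state with respect to which the defects of $x$ have upper density at most $e^{-m^2}$.
\end{lemma}

\begin{proof}
Let $A\ne B$ be ground states. By (R1) they differ somewhere in each ball of radius $r_0$. Two different maximizing cycles have the same score, so neither is sitewise contained in the other. Hence $\{v:A_v\not\subset B_v\}$ meets every ball of radius $r_0+p$, and has density at least $1/|N_{r_0+p}|$.

In a large cube $\Lambda$, the number of patterns with $x_v\in A_v\cap B_v$ at all but $3e^{-m^2}|\Lambda|$ sites is therefore at most
\[
\exp\Big(\big(\eta-c/|N_{r_0+p}|+O(e^{-m^2/2})+o(1)\big)|\Lambda|\Big).
\]
The rate is less than $\eta\le h(\mu)$, since $|N_{r_0+p}|$ is polynomial in $d$. By the Shannon--McMillan theorem, the total probability of these patterns tends to zero.
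\end{proof}

When this ground state exists we call it $A(x)$. The map $x\mapsto A(x)$ commutes with shifts and is unaffected by changes at finitely many sites.

\begin{proposition}\label{ordered}
Let $\mu$ be a measure of maximal entropy of $\Xd$. Then $A(x)$ exists almost surely. If $Q(x)$ denotes the cluster of defects containing the origin, then
\[
\int\mathbf 1_{\{x_0\notin A(x)_0\}}\exp\big(\diam Q(x)/d^2\big)\,d\mu(x)\le e^{-cK}.
\]
\end{proposition}

\begin{proof}
We may assume that $\mu$ is ergodic. Fix a ground state $A$ and a point contained in it. Let $\Lambda=[1,n]^d$. Throughout, $o(\cdot)$ refers to $n\to\infty$ with $d$ fixed. Declare exempt the windows which meet both $\Lambda$ and its complement, so that $|\EE|=o(|\Lambda|)$.

Extend each $y\in\LL(\Xd,\Lambda)$ by the fixed point to an admissible configuration. Among the containers which contain this configuration and equal $A$ off $\Lambda$, choose one, $C(y)$, with fewest bad windows. It is an explanation, because resetting any container to $A$ off $\Lambda$ creates no new bad windows. All exempt windows lie in one contour, which surrounds all the others. All hulls lie in $R=[1-3s,n+3s]^d$.

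Fix $N\ge0$, and let $\ell_N(y)$ be the total size of the contours of diameter at least $N$. For large $n$ these include the outermost contour. They also include every contour which surrounds one of them. Specify each by its size, which is at least $N/m^2$ by \eqref{sizes}, and by its lexicographically first site in $\Bad(C(y))$. When they are listed in the order of these sites, a contour precedes those which it surrounds.

Thus Lemma~\ref{peel} applies, its hypothesis being Proposition~\ref{stable}. Summing over the specifications gives
\[
\sum_ye^{c_1\ell_N(y)/(2d)}\le e^{h(\Xd)|\Lambda|+o(|\Lambda|)}\Big(1+\sum_{L\ge N/m^2}e^{-c_1L/(2d)-c_1K}\Big)^{|R|}.
\]
For any random $y$ and function $\phi$ we have $H(y)+\Ex\phi(y)\le\log\sum_ye^{\phi(y)}$. Apply this to $y=x_\Lambda$, whose entropy under $\mu$ is at least $h(\Xd)|\Lambda|$. Using \eqref{sizes}, we find that the expected fraction of $\Lambda$ covered by contours of diameter at least $N$ is at most
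\begin{equation}\label{tail}
\exp\big(-cK-cN/(dm^2)\big)+o(1).
\end{equation}

Shift $(x,C(x_\Lambda))$ by a uniformly random vector of $\Lambda$, and pass to a weak-$*$ limit point as $n\to\infty$. We get a shift-invariant law on pairs $(x,C)$ in which $x$ has law $\mu$ and $C\in\hat\Sigma^{\zz^d}$ contains $x$. Define the contours of $C$ with no exempt windows. The event that the origin lies in a contour of diameter at least $N$ depends on finitely many sites, so its probability is bounded by the first term of \eqref{tail}. In particular, all contours are finite.

A contour of diameter $N$ whose hull contains the origin contains one of the sites $0,e_1,\dots,Ne_1$. Summing over $N$, we obtain
\[
\Ex\sum_{\gamma:\ 0\in\overline\gamma}\exp(\diam\gamma/d^2)\le e^{-cK}.
\]
Pass to an ergodic component for which this inequality holds and whose first marginal is $\mu$.

Every site now lies in finitely many hulls. Erasing all maximal contours makes every window perfect, and so produces a ground state $B$. By Lemma~\ref{hull}, each defect of $x$ with respect to $B$ lies in a maximal hull, at distance more than $s$ from its complement. So each cluster of defects lies in a single hull. By the ergodic theorem the defects have density at most $e^{-cK}\le e^{-m^2}$. Hence $B=A(x)$, and the stated bound follows.
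\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Part (1) follows from Lemma~\ref{oneA}, Proposition~\ref{ordered} and the ergodic theorem, for any $\beta<1/(8k+8)$. By ergodicity and invariance, $A(x)$ is uniformly distributed on one orbit $\OO(\mu)$. The measures $\mu_A$ inherit the Lanford--Ruelle property, because finite changes do not affect $A(x)$.

Suppose that $\nu$ is also an ergodic measure of maximal entropy, and that $A$ belongs to both $\OO(\mu)$ and $\OO(\nu)$. Then $\mu\times\nu$ is a measure of maximal entropy of $(X\times X)^{\otimes d}$, and $X\times X$ is rigid. Apply Proposition~\ref{ordered} to it. By Lemma~\ref{oneA}, the ground state of $(x,y)$ must be the product of $A(x)$ and $A(y)$. Consequently, under $\mu_A\times\nu_A$ the set
\[
Z=\{v:x_v\notin A_v\text{ or }y_v\notin A_v\}
\]
has only finite clusters.

Given a finite set $F$, let $F^*$ be the smallest superset of $F$ which contains every window meeting both $F^*$ and $Z$. It lies within distance $k$ of $F$ and the clusters of $Z$ meeting $N_k(F)$, so it is finite.

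Exchange $x$ and $y$ on $F^*$. On a window meeting both $F^*$ and its complement, all letters of $x$ and $y$ lie in $A$. So the exchange produces two points of $\Xd$. It does not change $Z$ or $F^*$, and so it is an involution. On each event $\{F^*=G\}$ it alters only the finite set $G$. By the Lanford--Ruelle property, it preserves $\mu_A\times\nu_A$. Thus $x_F$ and $y_F$ have the same law. Hence $\mu_A=\nu_A$, and averaging over shifts gives $\mu=\nu$. This proves (2).

For (3), take $\nu=\mu$. Let $\phi$ and $\phi'$ be functions bounded by $1$ which depend on finite sets $F$ and $F'$. Their covariance under $\mu_A$ is $\Ex[(\phi(x)-\phi(y))\phi'(x)]$. On the event $F^*\cap F'=\varnothing$, the exchange reverses the sign of the integrand. So the covariance is at most $2\Pr(F^*\cap F'\ne\varnothing)$ in absolute value. By Proposition~\ref{ordered} for $X\times X$, this is at most $|F|\exp(-\operatorname{dist}(F,F')/d^2)$ times a constant depending on $X$ and $d$.
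\end{proof}

The map $\mu\mapsto\OO(\mu)$ commutes with permutations of the cardinal directions and with permutations of the alphabet preserving $X$. If $X$ is invariant under reversal, it also commutes with coordinate reflections. A measure of maximal entropy always exists. So if these symmetries act transitively on the orbits of ground states, then every orbit occurs.

\section{Limiting measures of maximal entropy}\label{limiting}

Call a ground state \emph{diagonal} if $A_v=w_{\sum_iv_i}$ for some $w\in M$.

\begin{lemma}\label{diagonal}
Suppose that $M$ is finite and all two-dimensional ground states are diagonal. Then $X$ is rigid, and all ground states are diagonal for every $d\le\infty$.
\end{lemma}

\begin{proof}
Let $C$ carry words of $\LL(M)$ on all axis-parallel segments in $N_{t+2k+1}(0)$. For $u\in N_{t+1}(0)$ and $i\ne j$, the restriction of $C$ to $u+[0,k]e_i+[0,k]e_j$ extends $p$-periodically to a two-dimensional ground state. Hence $C_{u+e_i}=C_{u+e_j}$.

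Any $v\in N_t(0)$ can be moved to $(\sum_iv_i)e_1$ by steps $\pm(e_1-e_j)$ without leaving $N_t(0)$. So $C$ agrees on $N_t(0)$ with a diagonal ground state. This proves (R2) for any $r_0$, and shows that all ground states are diagonal. Then (R1) holds with $r_0=p$.
\end{proof}

We recall Theorems 4.1 and 4.2 of \cite{MP}. Let $\hat\nu$ be a shift-invariant measure on $\hat X^{\otimes\infty}$ carried by points of score $\eta$. Let $\Phi(\hat\nu)$ be the law obtained by sampling $\hat x$ from $\hat\nu$ and choosing the letters $x_v\in\hat x_v$ independently and uniformly. Then $\Phi(\hat\nu)$ is a measure of maximal entropy of $\Xinf$. The affine map $\Phi$ is injective and preserves isotropy, and every isotropic measure of maximal entropy is in its image.

\begin{proof}[Proof of Theorem~\ref{main}]
By the hypothesis and the properties of $\Phi$, there is no infinite family of mutually singular isotropic measures $\hat\nu$ as above. Each orbit in $M$ gives such a measure, uniform on the corresponding diagonal ground states. Hence $M$ is finite.

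Suppose that $G$ is a two-dimensional ground state which is not diagonal. We use a construction from the proof of \cite[Theorem 4.4]{MP}. For $0<\alpha<1/2$, let $\mathcal I\subset\mathbb N$ contain each direction independently with probability $\alpha$. Let $(a,b)$ be uniform modulo $p$, and put
\[
A_v=G_{(a+\sum_{i\in\mathcal I}v_i,\ b+\sum_{i\notin\mathcal I}v_i)}.
\]
This random ground state has a shift-invariant, isotropic law. Its restriction to $\zz e_{2j-1}+\zz e_{2j}$ fails to be diagonal exactly when one of the two directions lies in $\mathcal I$ and the other does not. Almost surely this happens for a set of $j$ of density $2\alpha(1-\alpha)$. So the laws for different $\alpha$ are mutually singular, a contradiction.

Thus Lemma~\ref{diagonal} applies. Integrating \eqref{potential} shows that every $\hat\nu$ as above is carried by ground states. So $\nu_1,\dots,\nu_N$ are the images under $\Phi$ of the uniform measures on the orbits of diagonal ground states. They are indexed by the orbits in $M$.

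By Theorem~\ref{order}, for large $d$ the map $\mu\mapsto\OO(\mu)$ matches the ergodic measures of maximal entropy of $\Xd$ with distinct $\nu_j$. Permuting the directions fixes each diagonal ground state, and therefore fixes each $\mu$.

Finally, $|\OO(\mu)|\le p$, so under $\mu_A$ any given site is a defect with probability at most $p\exp(-d^\beta)$. Let $F$ be finite. Given that $N_k(F)$ contains no defect, $x_F$ is uniform on $\prod_{v\in F}A_v$, by the Lanford--Ruelle property. So on $F$, the total variation distance between $\mu$ and its partner is at most $p|N_k(F)|\exp(-d^\beta)$, which tends to $0$.
\end{proof}

The proof also shows that the hypothesis of Theorem~\ref{main} is equivalent to that of Lemma~\ref{diagonal}, which can be checked by a finite computation.

\section{Applications to specific models}\label{apps}

\subsection{The ADD shift}

A window of three sets is legal exactly when its first set omits A, or its second or third set omits D. An omission of D serves two windows, and an omission of A serves one. Omitting two letters at one site costs more than omitting one letter at each of two sites. So the maximizing cycles are the two sequences alternating between $\Sigma$ and $\Sigma\setminus\{\mathrm D\}$. The two-dimensional ground states are checkerboards, which are diagonal. For large $d$ there is therefore a unique measure of maximal entropy, with the structure described in the introduction.

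\subsection{Nearest-neighbor SFTs}

Let $X$ be the set of bi-infinite walks in an arbitrary finite directed graph, and suppose that $M$ is finite. Each letter of $\hat\Sigma$ occurring in $M$ has a unique successor there. Otherwise two different maximizing cycles through it could be concatenated in infinitely many ways. So all ground states are diagonal, and Theorem~\ref{main} applies with $N$ the number of orbits in $M$. In particular, a single maximizing orbit, of any period, gives a unique measure of maximal entropy for large $d$.

For an undirected graph, $M$ is always finite. Indeed, any two consecutive sets of a point of $\hat X$ can be repeated alternately. So in a maximizing cycle $|w_n||w_{n+1}|=e^{2\eta}$ for all $n$, and both $w_{n-1}$ and $w_{n+1}$ must be the full common neighborhood of $w_n$. Thus, for uniform homomorphisms to any graph, each ergodic measure of maximal entropy in high dimension comes from its own dominant pattern. This is the picture proposed in \cite[Section 11.1]{PS2} for models whose dominant patterns are not equivalent.

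\subsection{Run-length limited shifts}

Let $X$ be $RLL(2,\infty)$, in which any two $1$s are separated by at least two $0$s, or $RLL(0,2)$, in which $000$ is forbidden. The maximizing cycles repeat $\{0,1\}\{0\}\{0\}$ in the first case and $\{1\}\{0,1\}\{0,1\}$ in the second. A ground state therefore amounts to a set $G\subset\zz^d$ containing exactly one of any three consecutive sites on an axis-parallel line. Not all ground states are diagonal, so $\Xinf$ has infinitely many mutually singular isotropic measures of maximal entropy. Nevertheless $X$ is rigid.

To see this, suppose that $G$ has the stated property in a ball of large fixed radius. Near its center, define $f(v)\in\{0,1,2\}$ by $v-f(v)e_1\in G$. Then $f$ takes distinct values on any three consecutive sites, so it is a Latin square on each $3\times3$ coordinate square. All twelve Latin squares of order three are affine modulo $3$. Hence the increments of $f$ in each direction are constant modulo $3$, and near the center
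\[
G=\Big\{v:\ \sum_iu_iv_i\equiv a\pmod3\Big\},\qquad u_1=1,\quad u_i=\pm1 .
\]
Each such set is a ground state, and is determined by its restriction to $N_2(0)$. This proves (R1) and (R2).

There are $2^{d-1}$ orbits of ground states, and coordinate reflections permute them transitively. We conclude the following.

\begin{theorem}
For large $d$, the $d$th axial powers of $RLL(2,\infty)$ and $RLL(0,2)$ each have exactly $2^{d-1}$ ergodic measures of maximal entropy. Each of these measures has a periodic factor of order three, and exactly one of them is isotropic.
\end{theorem}

\subsection{A limiting measure which does not survive}\label{loss}

Let $X_1$ be the full shift on $\{a,b\}$. Let $X_2$ be the shift on $\{0,1,2,3\}$ in which no two adjacent letters are nonzero, and let $X=X_1\cup X_2$. Each part has one maximizing orbit, of score $\log2$, so $N=2$.

Choosing letters uniformly from a random ground state of $X_2$ gives a measure of entropy $\log2$ which lacks the Lanford--Ruelle property. Hence $h(X_2^{\otimes d})>\log2=h(X_1^{\otimes d})$ for every finite $d$. So for large $d$ the shift $\Xd$ has just one measure of maximal entropy, and ``at most $N$'' cannot be replaced by ``exactly $N$'' in Theorem~\ref{main}.

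\section{Further problems and research directions}\label{future}

\subsection{Non-rigid constraints}

Our results do not cover every SFT. For $RLL(j,\infty)$ with $j\ge3$, the ground states are Latin hypercubes of order $j+1$. Two of these can differ on an exponentially small fraction of the sites, so (R1) fails. A contour then need not separate $\zz^d$ into regions with well-defined labels. Is there still periodic long-range order? When $M$ is infinite, can all measures of maximal entropy be aperiodic in every large dimension?

\subsection{Selection of phases}

In the absence of symmetry, we have not determined which orbits of ground states carry a measure of maximal entropy. Under the hypothesis of Theorem~\ref{main}, is this set of orbits eventually independent of $d$? Can it be computed from $X$?

\end{document}
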